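\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\sfd}{{\mathsf d}}
\newcommand{\mm}{{\mathsf m}}

\begin{document}

\title[Sharp quantitative measure rigidity]{Sharp quantitative measure rigidity\\ under Ricci curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
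A metric space may carry many measures with Ricci curvature bounded from below. In the essentially non-branching setting, Cavalletti--Mondino and Kell showed that all of them have the same null sets. We determine exactly how far apart two such measures can be.

If two essentially non-branching probability measures $\mu$ and $\mm$, with full support in one compact space $X$, satisfy $\MCP(0,N)$ and $\MCP(0,N')$, then
\[
\mu(X\setminus E)^{1/N}+\mm(E)^{1/N'}\geq 1
\]
for every Borel set $E$. We prove the optimal form of this inequality for all non-positive curvature bounds. A local version shows that $d\mm/d\mu$ is a Muckenhoupt weight with optimal exponents. Both estimates pass to Gromov--Hausdorff limits, including limits whose geodesics branch.

We also prove that, on a fixed compact space, the normalized measures with given bounds form a compact set in total variation, and that every essentially non-branching $\MCP$ measure is a reference measure in the sense of Cavalletti and Mondino.
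\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A synthetic bound on the sectional curvature involves only a distance. A synthetic bound on the Ricci curvature involves a distance and a measure, and the first does not determine the second. This already happens for limits of Riemannian manifolds: two collapsing sequences can converge to the same metric space while their normalized volumes converge to different measures. Cheeger and Colding \cite{CC3} proved that two such limit measures are nevertheless absolutely continuous with respect to each other.

Cavalletti and Mondino \cite{CM16} called this phenomenon \emph{measure rigidity}. They studied it under the measure contraction property $\MCP(K,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm}, a condition implied by $\CD(K,N)$ and satisfied also by the Heisenberg group. They proved that two essentially non-branching $\MCP$ measures with the same support are equivalent, provided that suitable geodesic inversions exist. Kell \cite{Kell} then removed the hypothesis on inversions. On smooth Riemannian manifolds, Han \cite{Han} obtained regularity and bounds for the density. For $\RCD(K,N)$ spaces, absolute continuity with respect to Hausdorff measure was established in \cite{DMR,GP,KM}.

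The theorems of \cite{CM16,Kell} concern null sets. They do not exclude that a set carrying almost all the mass of one measure is almost negligible for the other, and they give no information in a limit of spaces. This leaves the following questions.
\begin{itemize}
\item Do the curvature and dimension bounds control how different two measures on one metric space can be?
\item If so, what are the extremal pairs, and how integrable is the density of one measure with respect to the other?
\end{itemize}
We answer both. Throughout, $(X,\sfd)$ is a proper geodesic space with more than one point. A Radon measure on $X$ is called \emph{$(K,N)$-admissible} if it has full support, is essentially non-branching and satisfies $\MCP(K,N)$. We always take $N\in(1,\infty)$ and $K\leq 0$; positive lower bounds are covered by the case $K=0$. Let $V_{K,N,D}(\theta)$ be the ratio between the volumes of the balls of radii $\theta D$ and $D$ in the model space with Ricci curvature $K$ and dimension $N$, see \eqref{E:V}. In particular $V_{0,N,D}(\theta)=\theta^{N}$.

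\begin{theorem}\label{T:1}
Let $X$ have diameter at most $D<\infty$. Let $\mu$ be a $(K,N)$-admissible probability measure and $\mm$ a $(K',N')$-admissible probability measure on $X$. Then, for every Borel set $E\subset X$,
\begin{equation}\label{E:main}
V_{K,N,D}^{-1}\big(\mu(X\setminus E)\big)+V_{K',N',D}^{-1}\big(\mm(E)\big)\geq 1.
\end{equation}
For every choice of $K,N,K',N',D$ and every value of $\mu(E)$ in $[0,1]$, equality is attained on a segment.
\end{theorem}

When $K=K'=0$ the diameter plays no role, and \eqref{E:main} reads
\begin{equation}\label{E:main0}
\mu(X\setminus E)^{1/N}+\mm(E)^{1/N'}\geq 1 .
\end{equation}
If also $N=N'$, this gives the optimal bound
\[
\sup_{E}|\mu(E)-\mm(E)|\leq 1-2^{1-N}.
\]
More generally, Theorem \ref{T:1} gives the optimal bound on every convex integral of the density $d\mm/d\mu$, and so on the relative entropy (Corollary \ref{C:convex}). Inequality \eqref{E:main0} is already optimal for the limit measures of Cheeger and Colding (Section \ref{Ss:limits}).

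The second result is a local estimate, which requires no compactness. It has the shape of the Bishop--Gromov inequality, but it holds for arbitrary Borel sets, and the ratio of the radii is replaced by a ratio of $\mu$-measures.

\begin{theorem}\label{T:2}
Let $\mu$ be $(K,N)$-admissible and $\mm$ be $(K',N')$-admissible. For every ball $B$ of radius at most $R$ and every Borel set $E\subset B$,
\begin{equation}\label{E:local}
\frac1C\left(\frac{\mu(E)}{\mu(B)}\right)^{N'}\leq\frac{\mm(E)}{\mm(B)}\leq C\left(\frac{\mu(E)}{\mu(B)}\right)^{1/N},
\end{equation}
where $C$ depends only on $N$, $N'$, $KR^{2}$ and $K'R^{2}$. Neither exponent can be improved.
\end{theorem}

Thus $d\mm/d\mu$ is locally a Muckenhoupt $A_{q}$ weight for all $q>N'$, and it satisfies the reverse H\"older inequality for all exponents $p<N/(N-1)$ (Corollary \ref{C:weights}). Both ranges are optimal.

Section \ref{S:properties} contains three further results. First, \eqref{E:main} and \eqref{E:local} are preserved when a sequence of spaces, each with two admissible measures, converges (Theorem \ref{T:stability}). Hence the two limit measures are equivalent even if the limit space branches. Second, on a compact space the $(K,N)$-admissible probability measures form a compact set for the total variation distance (Theorem \ref{T:compact}). Third, every admissible measure has the geodesic inversions required in \cite{CM16} at almost every point (Theorem \ref{T:reference}). For essentially non-branching limits, and so for $\RCD(K,N)$ spaces, this answers the question on the stability of reference measures posed in \cite[Section 6]{CM16}. Examples are collected in Section \ref{S:examples}.

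\medskip

The proofs use the localization method of Lov\'asz and Simonovits \cite{LS}, in the optimal transport form due to Klartag \cite{Klartag} and Cavalletti--Mondino \cite{CM17,CM20}. We apply it to the signed measure $\mm-\mu$. The resulting geodesics decompose both measures at once, and the two measures give the same mass to each geodesic. Arc length then serves as a common term of comparison, through a one-dimensional rearrangement inequality (Proposition \ref{P:interval}). That proposition is related to the dilation inequalities of Bobkov--Nazarov \cite{BN} and Fradelizi \cite{Fradelizi} for measures with a concavity property. An $\MCP$ density need not be concave or even unimodal, so we give a direct proof. Kell's theorem is used as an input.

\medskip

We close with two harder problems, neither of which is solved here.
\begin{itemize}
\item Are two $\MCP(K,N)$ measures with full support in an arbitrary, possibly branching, space equivalent? Theorem \ref{T:stability} covers only pairs that can be approximated together by essentially non-branching pairs.
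\item Is every $\CD(K,N)$ space rectifiable, with measure absolutely continuous with respect to Hausdorff measure? See \cite{MMR,Li} for recent progress. Our results compare admissible measures with one another and do not address this.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting}

We write $B_{r}(x)$ for open balls, $\Geo$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, and ${\rm e}_{t}(\gamma):=\gamma_{t}$. The Lebesgue measure of $E\subset\R$ is denoted by $|E|$.

\subsection{Model measures}
For $K\leq0$ and $N>1$ put $\kappa:=\sqrt{-K/(N-1)}$ and
\[
w_{K,N}(t):=
\begin{cases}
t^{N-1}, & K=0,\\
\big(\kappa^{-1}\sinh(\kappa t)\big)^{N-1}, & K<0.
\end{cases}
\]
For $D>0$ and $\theta\in[0,1]$ define
\begin{equation}\label{E:V}
V_{K,N,D}(\theta):=\frac{\int_{0}^{\theta D}w_{K,N}(t)\,dt}{\int_{0}^{D}w_{K,N}(t)\,dt},
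\qquad
a_{K,N}(D):=\frac{w_{K,N}(D)}{D^{N-1}}\geq1 .
\end{equation}

\begin{lemma}\label{L:model}
Write $w=w_{K,N}$, $V_{D}=V_{K,N,D}$ and $a=a_{K,N}(D)$.
\begin{itemize}
\item[(i)] For $\theta\in(0,1)$, the ratio $w(\theta r)/w(r)$ is non-increasing in $r>0$.
\item[(ii)] $V_{D}$ is a convex increasing homeomorphism of $[0,1]$, and $V_{D}(\theta)$ is non-increasing in $D$.
\item[(iii)] $V_{D}(\theta)\geq\theta^{N}/a$ and $1-V_{D}(1-\theta)\leq aN\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $K=0$ the ratio in (i) is constant. For $K<0$ its logarithmic derivative is $(N-1)\kappa\,(\theta\coth(\kappa\theta r)-\coth(\kappa r))$, which is non-positive because $x\coth x$ is increasing.

The function $V_{D}$ is convex and increasing since $w$ is positive and increasing. Moreover, for $\theta\in(0,1)$,
\[
\frac{V_{D}(\theta)}{1-V_{D}(\theta)}=
\frac{\int_{0}^{\theta}w(\sigma D)/w(\theta D)\,d\sigma}{\int_{\theta}^{1}w(\sigma D)/w(\theta D)\,d\sigma}.
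\]
By (i) the numerator is non-increasing in $D$ and the denominator is non-decreasing. This proves (ii).

Finally, $t^{N-1}\leq w(t)\leq a\,t^{N-1}$ on $[0,D]$. This gives the first bound in (iii). It also shows that the derivative of $V_{D}$ is at most $aN$, which gives the second.
\end{proof}

\subsection{Admissible measures}
Following \cite{Ohta}, a Radon measure $\mu$ with full support satisfies $\MCP(K,N)$ if the following holds. For each $x\in X$ and each Borel set $A$ with $0<\mu(A)<\infty$ there is a measure $\nu$ on $\Geo$, concentrated on geodesics starting at $x$, such that $({\rm e}_{1})_{\sharp}\nu=\mu\llcorner_{A}$ and
\begin{equation}\label{E:MCP}
({\rm e}_{t})_{\sharp}\left(t\,\frac{w_{K,N}(t\,\sfd(\gamma_{0},\gamma_{1}))}{w_{K,N}(\sfd(\gamma_{0},\gamma_{1}))}\,\nu(d\gamma)\right)\leq\mu
\qquad\text{for all }t\in(0,1].
\end{equation}
This condition is stable under pointed measured Gromov--Hausdorff convergence. It implies the Bishop--Gromov inequality
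\[
\mu(B_{\theta r}(x))\geq V_{K,N,r}(\theta)\,\mu(B_{r}(x)),
\]
and hence that spheres are $\mu$-negligible \cite{Ohta}.

The measure $\mu$ is \emph{essentially non-branching} \cite{RS} if every $W_{2}$-optimal dynamical plan between two probability measures absolutely continuous with respect to $\mu$ is concentrated on a set of non-branching geodesics. This is automatic when $X$ is non-branching. The measure of an $\RCD(K,N)$ space is $(K,N)$-admissible \cite{RS}. We shall use the following two facts.

\begin{theorem}[\cite{CM17b}]\label{T:unique}
If $\mu$ is admissible and $x\in X$, then $\mu$-almost every point is joined to $x$ by exactly one geodesic.
\end{theorem}

\begin{theorem}[\cite{Kell}]\label{T:Kell}
Any two admissible measures $\mu$ and $\mm$ on $X$ are equivalent. That is, $\mm=f\mu$ for a Borel function $f:X\to(0,\infty)$.
\end{theorem}

We fix a Borel map assigning to each pair $(x,y)$ a geodesic from $x$ to $y$, and denote by $z_{t}(x,y)$ its point at time $t$. By Theorem \ref{T:unique} and \eqref{E:MCP}, if $\mu$ is $(K,N)$-admissible and $A$ lies in the closed ball of radius $D$ about $x$, then
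\begin{equation}\label{E:contraction}
\big(z_{t}(x,\cdot)\big)_{\sharp}\big(\mu\llcorner_{A}\big)\leq a_{K,N}(D)\,t^{-N}\mu
\qquad\text{for all }t\in(0,1].
\end{equation}

\subsection{Disintegration along transport rays}

\begin{definition}
A \emph{$(K,N)$-density} on an open interval $I\subset\R$ is a continuous function $h:I\to(0,\infty)$ such that, whenever $b_{0}<s<t<b_{1}$ with $b_{0},b_{1}\in\overline I$,
\begin{equation}\label{E:density}
\frac{w_{K,N}(b_{1}-t)}{w_{K,N}(b_{1}-s)}\leq\frac{h(t)}{h(s)}\leq\frac{w_{K,N}(t-b_{0})}{w_{K,N}(s-b_{0})}.
\end{equation}
\end{definition}

This is the form that $\MCP(K,N)$ takes on an interval. It is inherited by subintervals, and it forces $h$ to be bounded when $I$ is bounded.

A $1$-Lipschitz function $u:X\to\R$ has a \emph{non-branched transport set} $\cT_{u}$. It is partitioned into \emph{rays} $\{X_{\alpha}\}_{\alpha\in Q}$, each of which is mapped by $u$ isometrically onto an interval. The set $\cT_{u}$ and its partition are defined from $\sfd$ and $u$ alone, with no reference to a measure. The next statement is contained in \cite[Section 3]{CM20} and \cite[Theorem 5.1]{CM17}; for part (iii) under $\MCP$, see \cite[Theorem 2.3]{HM} and its proof.

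\begin{theorem}[Localization]\label{T:loc}
Let $\mu$ be $(K,N)$-admissible.
\begin{itemize}
\item[(i)] For every $1$-Lipschitz function $u$ there is a disintegration along the rays,
\[
\mu\llcorner_{\cT_{u}}=\int_{Q}\mu_{\alpha}\,q(d\alpha).
\]
For $q$-almost every $\alpha$, the ray $X_{\alpha}$ has positive length and $\mu_{\alpha}=h_{\alpha}\cH^{1}\llcorner_{X_{\alpha}}$, where $h_{\alpha}$ is a $(K,N)$-density on the interior of the ray.
\item[(ii)] If $u=\sfd(o,\cdot)$ for some $o\in X$, then $\mu(X\setminus\cT_{u})=0$.
\item[(iii)] Let $g\in L^{1}(\mu)$ have bounded support and $\int g\,d\mu=0$. Then $u$ can be chosen so that $g=0$ $\mu$-almost everywhere on $X\setminus\cT_{u}$, and $\int g\,d\mu_{\alpha}=0$ for $q$-almost every $\alpha$.
\end{itemize}
\end{theorem}

One family of rays serves for all admissible measures.

\begin{lemma}\label{L:both}
Let $\mu$, $u$, $q$ and $h_{\alpha}$ be as in Theorem \ref{T:loc}(i), and let $\mm=f\mu$ be $(K',N')$-admissible. Then, for $q$-almost every $\alpha$, the function $fh_{\alpha}$ agrees $\cH^{1}$-almost everywhere on $X_{\alpha}$ with a $(K',N')$-density.
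\end{lemma}

\begin{proof}
The identity $\mm\llcorner_{\cT_{u}}=\int_{Q}f\mu_{\alpha}\,q(d\alpha)$ is a disintegration of $\mm\llcorner_{\cT_{u}}$ along the rays of $u$. Theorem \ref{T:loc}(i), applied to $\mm$ and the same $u$, gives a second disintegration along the same partition, whose conditional measures have $(K',N')$-densities.

After multiplying $\mm$ by a positive integrable function and normalizing, we may apply the uniqueness of conditional probabilities. It shows that, for $\mm$-almost every $x\in\cT_{u}$, the two conditional measures on the ray through $x$ are proportional. Since $f>0$, the union of the exceptional rays is also $\mu$-negligible. Therefore these rays form a $q$-negligible set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measures on an interval}

For an initial segment $E=(0,s)$, the next inequality is that of Bishop and Gromov. We show that no other set of the same length can have less mass than this bound allows, however much the density oscillates.

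\begin{proposition}\label{P:interval}
Let $h$ be a $(K,N)$-density on $I=(0,L)$, where $L\leq D<\infty$. Then, for every Borel set $E\subset I$,
\[
\int_{E}h\,dt\geq V_{K,N,D}\left(\frac{|E|}{L}\right)\int_{I}h\,dt .
\]
\end{proposition}

\begin{proof}
Write $w=w_{K,N}$ and $\ell(\lambda):=|\{h<\lambda\}|$. Let
\[
h^{*}(s):=\sup\{\lambda\geq0:\ell(\lambda)\leq s\},\qquad s\in(0,L),
\]
be the non-decreasing rearrangement of $h$. It has the same distribution as $h$, and $0<h^{*}\leq\sup h$.

\textbf{Step 1.} We prove that $h^{*}/w$ is non-increasing. Fix $s\in(0,L)$, $\theta\in(0,1)$ and $0<\lambda<h^{*}(s)$, and set
\[
\lambda_{\theta}:=\lambda\,\frac{w(\theta s)}{w(s)}<\lambda .
\]
The open set $\{h<\lambda\}$ has measure at most $s<L$. Hence each of its components $(b_{0},b_{1})$ has length $\delta\leq s$ and has at least one endpoint in $I$. At that endpoint $h=\lambda$, by continuity.

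Suppose that this endpoint is $b_{1}$. For $t\in[b_{0}+\theta\delta,b_{1})$, the second inequality in \eqref{E:density} and Lemma \ref{L:model}(i) give
\[
h(t)\geq\lambda\,\frac{w(t-b_{0})}{w(\delta)}\geq\lambda\,\frac{w(\theta\delta)}{w(\delta)}\geq\lambda_{\theta}.
\]
If the endpoint is $b_{0}$, the first inequality in \eqref{E:density} gives the same bound on $(b_{0},b_{1}-\theta\delta]$. In both cases $\{h<\lambda_{\theta}\}$ occupies at most a fraction $\theta$ of the component.

Summing over the components, we get $\ell(\lambda_{\theta})\leq\theta\,\ell(\lambda)\leq\theta s$, so that $h^{*}(\theta s)\geq\lambda_{\theta}$. Letting $\lambda\uparrow h^{*}(s)$ yields
\[
\frac{h^{*}(\theta s)}{w(\theta s)}\geq\frac{h^{*}(s)}{w(s)}.
\]

\textbf{Step 2.} The quotient $\int_{0}^{s}h^{*}\big/\int_{0}^{s}w$ is a weighted average of $h^{*}/w$ over $(0,s)$. By Step 1 it is non-increasing in $s$. Therefore
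\[
\int_{E}h\geq\int_{0}^{|E|}h^{*}\geq\frac{\int_{0}^{|E|}w}{\int_{0}^{L}w}\int_{0}^{L}h^{*}
=V_{K,N,L}\left(\frac{|E|}{L}\right)\int_{I}h .
\]
Lemma \ref{L:model}(ii) allows us to replace $V_{K,N,L}$ by $V_{K,N,D}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of two measures}

In this section $\mu$ is $(K,N)$-admissible, $\mm$ is $(K',N')$-admissible, and $\mm=f\mu$ as in Theorem \ref{T:Kell}. We prove the inequalities of Theorems \ref{T:1} and \ref{T:2}. Their optimality is checked in Section \ref{Ss:segment}.

\subsection{Compact spaces}

\begin{proof}[Proof of Theorem \ref{T:1}]
Write $V:=V_{K,N,D}$ and $W:=V_{K',N',D}$, and let
\begin{equation}\label{E:C}
\cC:=\big\{(b,c)\in[0,1]^{2}:V^{-1}(b)+W^{-1}(c)\geq1\big\}.
\end{equation}
The functions $V^{-1}$ and $W^{-1}$ are continuous and concave, so $\cC$ is closed and convex. It contains $(1,0)$ and $(0,1)$. We have to show that it contains $(\mu(X\setminus E),\mm(E))$.

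\textbf{Step 1.} Apply Theorem \ref{T:loc}(iii) to $g=f-1$, and put $Z:=X\setminus\cT_{u}$. After changing $q$ by a density, we may assume that the measures $\mu_{\alpha}$ are probabilities. Then $q(Q)+\mu(Z)=1$.

Since $\int(f-1)\,d\mu_{\alpha}=0$, the measures $\mm_{\alpha}:=f\mu_{\alpha}$ are also probabilities, for $q$-almost every $\alpha$. Moreover $f=1$ almost everywhere on $Z$. Hence
\begin{equation}\label{E:average}
\begin{split}
\big(\mu(X\setminus E),\mm(E)\big)
={}&\int_{Q}\big(\mu_{\alpha}(X\setminus E),\mm_{\alpha}(E)\big)\,q(d\alpha)\\
&+\int_{Z}\big(\mathbf 1_{X\setminus E}(x),\mathbf 1_{E}(x)\big)\,\mu(dx).
\end{split}
\end{equation}

\textbf{Step 2.} For $q$-almost every $\alpha$, the measure $\mu_{\alpha}$ has a $(K,N)$-density, and $\mm_{\alpha}$ has a $(K',N')$-density by Lemma \ref{L:both}. The ray $X_{\alpha}$ has length at most $D$. Put
\[
\theta:=\frac{\cH^{1}(E\cap X_{\alpha})}{\cH^{1}(X_{\alpha})}.
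\]
Proposition \ref{P:interval}, applied once to each density, gives
\[
\mu_{\alpha}(X\setminus E)\geq V(1-\theta),\qquad \mm_{\alpha}(E)\geq W(\theta).
\]
Thus $(\mu_{\alpha}(X\setminus E),\mm_{\alpha}(E))\in\cC$. The right-hand side of \eqref{E:average} is therefore an average of points of $\cC$, and so it belongs to $\cC$.
\end{proof}

The \emph{model pair} consists of the probability measures on $[0,D]$
\begin{equation}\label{E:modelpair}
\bar\mu:=\frac{w_{K,N}(D-t)}{\int_{0}^{D}w_{K,N}}\,dt,
\qquad
\bar\mm:=\frac{w_{K',N'}(t)}{\int_{0}^{D}w_{K',N'}}\,dt .
\end{equation}
We write $\bar f:=d\bar\mm/d\bar\mu$.

\begin{corollary}\label{C:convex}
Under the hypotheses of Theorem \ref{T:1}, every convex function $\Phi:(0,\infty)\to\R$ satisfies
\[
\int_{X}\Phi(f)\,d\mu\leq\int_{0}^{D}\Phi(\bar f)\,d\bar\mu .
\]
In particular, if $K=K'=0$ and $N=N'$, then
\[
\sup_{E}|\mu(E)-\mm(E)|\leq1-2^{1-N},
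\qquad
\int_{X}f\log f\,d\mu\leq(N-1)\int_{0}^{1}\frac{1-t^{N-1}}{1-t}\,dt .
\]
\end{corollary}

\begin{proof}
Let $\lambda>0$. By Theorem \ref{T:1},
\begin{align*}
\int(f-\lambda)_{+}\,d\mu
&=1-\inf_{E}\big(\mm(E)+\lambda\,\mu(X\setminus E)\big)\\
&\leq1-\min_{\theta\in[0,1]}\big(W(\theta)+\lambda V(1-\theta)\big)\\
&=\max_{\theta\in[0,1]}\int_{\theta D}^{D}(\bar f-\lambda)\,d\bar\mu
\ \leq\ \int(\bar f-\lambda)_{+}\,d\bar\mu .
\end{align*}
Both $f$ and $\bar f$ have mean $1$, so the same comparison holds for the function $x\mapsto(\lambda-x)_{+}$. A convex $\Phi$ differs by an affine function from
\[
x\longmapsto\int_{(0,1]}(\lambda-x)_{+}\,\Phi''(d\lambda)+\int_{(1,\infty)}(x-\lambda)_{+}\,\Phi''(d\lambda),
\]
and the first claim follows from Tonelli's theorem.

For $K=K'=0$ and $N=N'$, the choice $\lambda=1$ gives the bound on the total variation, since $\min_{\theta}(\theta^{N}+(1-\theta)^{N})=2^{1-N}$. For the entropy take $D=1$ in the model, so that $\bar f=(t/(1-t))^{N-1}$. Integrating by parts,
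\[
\int_{0}^{1}Nt^{N-1}\log\frac{t}{1-t}\,dt
=-\frac1N+\int_{0}^{1}\frac{1-t^{N}}{1-t}\,dt
=\int_{0}^{1}\frac{1-t^{N-1}}{1-t}\,dt .\qedhere
\]
\end{proof}

\subsection{Balls}
A ball need not be convex, and a ray may spend most of its length outside it. To keep the optimal exponent, we balance the two measures on the ball of twice the radius.

\begin{proof}[Proof of Theorem \ref{T:2}]
It suffices to prove the first inequality in \eqref{E:local}, since the second follows by exchanging $\mu$ and $\mm$. Let $B=B_{r}(x)$ with $r\leq R$, and let $B':=B_{2r}(x)$. Normalize the measures so that $\mu(B')=\mm(B')=1$. Set
\[
a:=a_{K,N}(4R),\qquad a':=a_{K',N'}(4R).
\]

\textbf{Step 1.} Apply Theorem \ref{T:loc}(iii) to $g=(f-1)\mathbf 1_{B'}$, and put $\mm_{\alpha}:=f\mu_{\alpha}$. Then $f=1$ almost everywhere on $B'\setminus\cT_{u}$, and
\begin{equation}\label{E:balance}
\mm_{\alpha}(B')=\mu_{\alpha}(B')\qquad\text{for $q$-almost every }\alpha .
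\end{equation}
Consider a ray $X_{\alpha}$ that contains a point $y\in B$, and for which \eqref{E:balance}, Theorem \ref{T:loc}(i) and Lemma \ref{L:both} apply. Let $I_{\alpha}$ be the smallest subinterval of $X_{\alpha}$ containing $X_{\alpha}\cap B'$. Its length $L_{\alpha}$ lies in $(0,4r]$.

The points of $I_{\alpha}$ at distance at most $r$ from $y$ belong to $B'$. They form an interval of length at least $\min\{L_{\alpha},r\}\geq L_{\alpha}/4$. Proposition \ref{P:interval} on $I_{\alpha}$ and Lemma \ref{L:model}(iii) then give
\begin{equation}\label{E:bulk}
\mu_{\alpha}(I_{\alpha})\leq4^{N}a\,\mu_{\alpha}(B').
\end{equation}

\textbf{Step 2.} Put $\theta:=\cH^{1}(E\cap I_{\alpha})/L_{\alpha}$. Apply Proposition \ref{P:interval} to $\mu_{\alpha}$ and the set $I_{\alpha}\setminus E$. With Lemma \ref{L:model}(iii) and \eqref{E:bulk}, this gives
\[
\mu_{\alpha}(E)\leq aN\theta\,\mu_{\alpha}(I_{\alpha})\leq4^{N}a^{2}N\theta\,\mu_{\alpha}(B').
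\]
Now apply it to $\mm_{\alpha}$ and the set $I_{\alpha}\cap E$. With \eqref{E:balance}, this gives
\[
\mm_{\alpha}(E)\geq\frac{\theta^{N'}}{a'}\,\mm_{\alpha}(I_{\alpha})\geq\frac{\theta^{N'}}{a'}\,\mu_{\alpha}(B').
\]
Eliminating $\theta$, we obtain
\begin{equation}\label{E:ray}
\frac{\mm_{\alpha}(E)}{\mu_{\alpha}(B')}\geq c\left(\frac{\mu_{\alpha}(E)}{\mu_{\alpha}(B')}\right)^{N'},
\qquad c:=\frac{1}{a'\,(4^{N}a^{2}N)^{N'}}\leq1 .
\end{equation}
If a ray has $\mu_{\alpha}(B')>0$ and does not meet $B$, both sides of \eqref{E:ray} vanish.

\textbf{Step 3.} The measure $\mu_{\alpha}(B')\,q(d\alpha)$ on $Q$ and the restriction of $\mu$ to $B'\setminus\cT_{u}$ together form a probability measure. We integrate \eqref{E:ray} against the first, and the trivial inequality $\mathbf 1_{E}\geq c\,\mathbf 1_{E}^{N'}$ against the second. Jensen's inequality gives
\[
\mm(E)\geq c\,\mu(E)^{N'}.
\]
Finally, $\mm(B)\leq1$, while $\mu(B)\geq2^{-N}/a$ by the Bishop--Gromov inequality. Hence
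\[
\frac{\mm(E)}{\mm(B)}\geq\frac{1}{a'\,(8^{N}a^{3}N)^{N'}}\left(\frac{\mu(E)}{\mu(B)}\right)^{N'}.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:weights}
Let $1<p<N/(N-1)$ and $q>N'$. For every ball $B$ of radius at most $R$, with $f_{B}:=\mm(B)/\mu(B)$,
\[
\frac{1}{\mu(B)}\int_{B}\Big(\frac{f}{f_{B}}\Big)^{p}d\mu
+\frac{1}{\mu(B)}\int_{B}\Big(\frac{f}{f_{B}}\Big)^{-\frac{1}{q-1}}d\mu\leq C',
\]
where $C'$ depends only on $p$, $q$, $N$, $N'$, $KR^{2}$ and $K'R^{2}$.
\end{corollary}

\begin{proof}
Normalize so that $\mu(B)=\mm(B)=1$. For $E=B\cap\{f>\lambda\}$, inequality \eqref{E:local} gives $\lambda\mu(E)\leq C\mu(E)^{1/N}$. For $E=B\cap\{f<1/\lambda\}$ it gives $\mu(E)^{N'}\leq C\mu(E)/\lambda$. Therefore
\[
\mu(B\cap\{f>\lambda\})\leq\Big(\frac C\lambda\Big)^{\frac{N}{N-1}},
\qquad
\mu(B\cap\{f^{-1}>\lambda\})\leq\Big(\frac C\lambda\Big)^{\frac{1}{N'-1}} .
\]
The claim follows by integrating these distribution functions.
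\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of admissible measures}\label{S:properties}

\subsection{Stability}
Neither essential non-branching nor equivalence of measures is preserved under limits in general. Our inequalities are preserved.

\begin{theorem}\label{T:stability}
For each $j$, let $\mu_{j}$ be $(K,N)$-admissible and $\mm_{j}$ be $(K',N')$-admissible on $(X_{j},\sfd_{j})$. Suppose that the spaces $X_{j}$ and a space $X$ are isometrically embedded in one proper space $Y$, and that $X_{j}\to X$ in the local Hausdorff sense. Suppose also that $\mu_{j}\to\mu$ and $\mm_{j}\to\mm$ in duality with $C_{c}(Y)$, where $\mu$ and $\mm$ are non-zero.

Then $\mu$ and $\mm$ satisfy \eqref{E:local}, and in particular they are equivalent. If the spaces $X_{j}$ have diameter at most $D$ and all $\mu_{j}$, $\mm_{j}$ are probability measures, then \eqref{E:main} holds as well. The limit is not assumed to be essentially non-branching.
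\end{theorem}

\begin{proof}
By inner regularity of $\mu+\mm$, it is enough to treat compact sets $E\subset X$. Let $U_{\varepsilon}$ be the open $\varepsilon$-neighborhood of $E$ in $Y$. For all but countably many $\varepsilon$ its boundary is $(\mu+\mm)$-negligible, and then
\[
\mu_{j}(U_{\varepsilon})\to\mu(U_{\varepsilon}),\qquad\mm_{j}(U_{\varepsilon})\to\mm(U_{\varepsilon}).
\]

Suppose that $E\subset B_{r}(x)$, and choose $x_{j}\in X_{j}$ with $x_{j}\to x$. For small $\varepsilon$ and large $j$ we have $U_{\varepsilon}\cap X_{j}\subset B_{r}(x_{j})$. The limit measures satisfy $\MCP$, so they have full support in $X$ and give no mass to spheres. Hence the measures of $B_{r}(x_{j})$ converge to those of $B_{r}(x)$, which are positive. We now apply \eqref{E:local} to $U_{\varepsilon}\cap X_{j}$, let $j\to\infty$, and then let $\varepsilon\to0$.

The same two limits prove \eqref{E:main}, because the set $\cC$ in \eqref{E:C} is closed.
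\end{proof}

\subsection{Compactness}
On a fixed space, the densities of admissible measures cannot oscillate at finer and finer scales.

\begin{theorem}\label{T:compact}
Let $X$ be compact, let $\mu$ be a $(K,N)$-admissible probability measure, and let $1\leq p<N/(N-1)$. The densities with respect to $\mu$ of the $(K',N')$-admissible probability measures form a compact subset of $L^{p}(\mu)$. In particular, weak convergence and convergence in total variation coincide on this set of measures.
\end{theorem}

\begin{proof}
Let $\mm_{j}=f_{j}\mu$ be a sequence of such measures. Set $\varphi_{j}:=f_{j}/(1+f_{j})$ and, for integers $k\geq2$,
\[
F_{k}(x,o):=\sup_{j}\big|\varphi_{j}(z_{1/k}(x,o))-\varphi_{j}(x)\big| .
\]
This is a Borel function on $X\times X$ with values in $[0,1]$.

\textbf{Step 1.} We claim that $F_{k}\to0$ in $L^{1}(\mu\otimes\mu)$. Fix $o\in X$ and use the rays of $u=\sfd(o,\cdot)$, which cover $\mu$-almost all of $X$.

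By Lemma \ref{L:both}, on almost every ray each $f_{j}$ agrees, outside an $\cH^{1}$-null set, with the quotient of a $(K',N')$-density by a $(K,N)$-density. By \eqref{E:density}, the logarithms of these quotients are locally Lipschitz in the interior of the ray, with constants independent of $j$.

Almost every $x$ is an interior point of its ray and is joined to $o$ by only one geodesic. For such $x$ and large $k$, the point $z_{1/k}(x,o)$ lies on the same ray, at distance $(1-1/k)\,\sfd(o,x)$ from $o$. Dilations of an interval preserve null sets. So, for $\mu$-almost every $x$, the point $x$ and the points $z_{1/k}(x,o)$ on its ray avoid the exceptional null sets of all the $f_{j}$.

Since $\varphi_{j}$ is a $1$-Lipschitz function of $\log f_{j}$, it follows that $F_{k}(x,o)\to0$ for $\mu$-almost every $x$. Fubini's theorem and dominated convergence prove the claim.

\textbf{Step 2.} Define
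\[
T_{k}\varphi(x):=\int_{X}\varphi(z_{1/k}(x,o))\,\mu(do).
\]
By \eqref{E:contraction}, the image of $\mu\otimes\mu$ under $(x,o)\mapsto(x,z_{1/k}(x,o))$ has bounded density with respect to $\mu\otimes\mu$. Thus $T_{k}$ is an integral operator with bounded kernel, and it is compact on $L^{2}(\mu)$. By Step 1,
\[
\sup_{j}\|T_{k}\varphi_{j}-\varphi_{j}\|_{L^{1}(\mu)}\leq\|F_{k}\|_{L^{1}(\mu\otimes\mu)}\longrightarrow0 .
\]
Hence $\{\varphi_{j}\}$ is totally bounded in $L^{1}(\mu)$. Along a subsequence, $f_{j}$ therefore converges almost everywhere to a function $f$ with values in $[0,\infty]$.

\textbf{Step 3.} By Corollary \ref{C:weights} with $B=X$, the sequence $f_{j}$ is bounded in $L^{p'}(\mu)$ for some $p'>p$. So the subsequence converges to $f$ in $L^{p}(\mu)$.

The probability measure $f\mu$ satisfies $\MCP(K',N')$ by stability. It has full support by Theorem \ref{T:stability}. It is essentially non-branching because it is absolutely continuous with respect to $\mu$. Thus it is $(K',N')$-admissible.
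\end{proof}

\subsection{Inversion plans}
For $z\in X$ let
\[
H(z):=\{(x,y)\in X\times X:\sfd(x,y)=\sfd(x,z)+\sfd(z,y)\}.
\]
In the terminology of \cite{CM16}, an \emph{inversion plan} for $\mu$ at $z$ is a Radon measure concentrated on $H(z)$, whose first marginal is $\mu$ and whose second marginal is absolutely continuous with respect to $\mu$. The measure $\mu$ is a \emph{reference measure} if it has an inversion plan at $\mu$-almost every point.

\begin{theorem}\label{T:reference}
Every admissible measure is a reference measure.
\end{theorem}

\begin{proof}
Let $\mu$ be admissible, and let $\nu$ be a probability measure equivalent to $\mu$. Choose $x$ and $y$ with law $\nu$ and $t$ uniformly in $(0,1)$, all independently. Put $z:=z_{t}(x,y)$.

\textbf{Step 1.} We show that for every fixed $x$ the law of $z$ is equivalent to $\mu$. It is absolutely continuous by \eqref{E:contraction}.

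Conversely, let $\mu(A)>0$ and consider the rays of $\sfd(x,\cdot)$. For a set of $\alpha$ of positive $q$-measure we have $\cH^{1}(A\cap X_{\alpha})>0$. On such a ray there is a non-trivial interval of points $y$ such that the part of the ray between $x$ and $y$ meets $A$ in a set of positive length. By Theorem \ref{T:unique}, the set of $y$ with $|\{t:z_{t}(x,y)\in A\}|>0$ therefore has positive $\mu$-measure. Thus $z\in A$ with positive probability.

It follows that the law of $(x,z)$ is equivalent to $\mu\otimes\mu$. The same argument applies to $(y,z)$.

\textbf{Step 2.} Let $\sigma^{z}$ be the conditional law of $(x,y)$ given $z$. For $\mu$-almost every $z$, it is concentrated on $H(z)$, and by Step 1 both of its marginals are equivalent to $\mu$. Let $\rho^{z}$ be the density of $\mu$ with respect to the first marginal. Then $\rho^{z}(x)\,\sigma^{z}(dx\,dy)$ is an inversion plan at $z$.
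\end{proof}

Since $\MCP(K,N)$ is stable, the measure of any essentially non-branching limit of $\MCP(K,N)$ spaces is a reference measure. No uniform bound on the inversion plans of the approximating spaces is needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and applications}\label{S:examples}

\subsection{Example 1: the segment}\label{Ss:segment}
The measures $\bar\mu$ and $\bar\mm$ of \eqref{E:modelpair} are the standard one-dimensional models for $\CD(K,N)$ and $\CD(K',N')$. In particular they are admissible on $[0,D]$. For $E=[0,\theta D]$ we have
\[
\bar\mu([0,D]\setminus E)=V_{K,N,D}(1-\theta),\qquad\bar\mm(E)=V_{K',N',D}(\theta).
\]
Hence equality holds in \eqref{E:main} for every $\theta\in[0,1]$.

As $\varepsilon\to0$, the set $[0,\varepsilon]$ has $\bar\mu$-measure comparable to $\varepsilon$ and $\bar\mm$-measure comparable to $\varepsilon^{N'}$. For the set $[D-\varepsilon,D]$ the two measures are comparable to $\varepsilon^{N}$ and to $\varepsilon$. So the exponents in \eqref{E:local} are optimal. The same behavior at the endpoints shows that the integrals in Corollary \ref{C:weights} diverge for $p=N/(N-1)$ and for $q=N'$. This completes the proofs of Theorems \ref{T:1} and \ref{T:2}.

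\subsection{Example 2: limits of Riemannian manifolds}\label{Ss:limits}

\begin{corollary}
Let $n\geq2$. Suppose that two sequences of closed Riemannian $n$-manifolds with non-negative Ricci curvature converge to the same compact metric space $X$, and that their normalized volumes converge to $\mu$ and to $\mm$. Then, for every Borel set $E\subset X$,
\[
\mu(X\setminus E)^{1/n}+\mm(E)^{1/n}\geq1 .
\]
Equality can occur for every value of $\mu(E)$.
\end{corollary}

\begin{proof}
The claim is trivial if $X$ is a point. Otherwise both limits are $\RCD(0,n)$ spaces, and Theorem \ref{T:1} applies.

For the equality, consider the boundary of the convex cone
\[
\{(t,y)\in[0,1]\times\R^{n}:|y|\leq\varepsilon t\}.
\]
Its lateral part has volume of order $\varepsilon^{n-1}$, distributed proportionally to $t^{n-1}dt$. Its base has volume of order $\varepsilon^{n}$. Smooth convex approximations of these hypersurfaces have non-negative curvature and, as $\varepsilon\to0$, converge to $[0,1]$ with the measure $nt^{n-1}dt$. Their reflections converge to $[0,1]$ with the measure $n(1-t)^{n-1}dt$. These two measures form the model pair.
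\end{proof}

\subsection{Example 3: Alexandrov spaces and the Heisenberg group}
An Alexandrov space of dimension $n\geq2$ with curvature at least $k$, where $k\leq0$, is non-branching, and $\cH^{n}$ satisfies $\MCP((n-1)k,n)$ \cite{Ohta}. Theorem \ref{T:2} therefore applies to every $\MCP(K',N')$ measure $\mm$ with full support. Such a measure is $f\cH^{n}$ with $f\in L^{p}_{loc}$ for all $p<n/(n-1)$, and $f$ is locally an $A_{q}$ weight for all $q>N'$. The constants do not deteriorate near singular points or under collapse.

The Heisenberg group $\HH^{n}$ with its Carnot--Carath\'eodory distance is non-branching, and its Haar measure satisfies $\MCP(0,2n+3)$ \cite{Juillet}. So Theorem \ref{T:2} applies there too. When $K'=0$, Lemma \ref{L:both} gives uniqueness.

\begin{corollary}
A Radon measure with full support on $\HH^{n}$ that satisfies $\MCP(0,N')$ for some finite $N'$ is a constant multiple of the Haar measure.
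\end{corollary}

\begin{proof}
Write the measure as $f\mu$, where $\mu$ is the Haar measure. Let $u$ be one of the $2n$ horizontal coordinates. It is $1$-Lipschitz, and its rays are the complete integral curves of the corresponding left-invariant horizontal vector field.

Letting $b_{0}\to-\infty$ and $b_{1}\to+\infty$ in \eqref{E:density} shows that a $(0,N)$-density on $\R$ is constant, for any $N$. By Lemma \ref{L:both}, $f$ is thus almost everywhere constant on almost every one of these curves. Hence $f$ is invariant under right translation by the $2n$ horizontal coordinate subgroups. These generate $\HH^{n}$, so $f$ is constant.
\end{proof}

\end{document}
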